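\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Leb}{\mathscr{L}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}

\title[$\A$-free measures in Carnot groups]
{A direct proof of the structure theorem for $\A$-free measures in Carnot groups}
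\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of De Philippis, Gervani, Massaccesi and
Vittone: in a Carnot group, the singular part of an $\A$-free measure has its
polar in the hypoelliptic wave cone. Hypoellipticity is used only to obtain one
identity between test functions. Summing this identity over scales and applying
the classical weak $(1,1)$ inequality gives the theorem, with no blow-up and no
pseudo-differential calculus. For horizontal gradients we construct the identity
by hand, so that the Rank-one Theorem in Carnot groups follows without any
criterion for hypoellipticity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

G.~Alberti~\cite{Alberti} showed that the singular part of the derivative of a
$BV$ map has rank one. A.~Massaccesi and D.~Vittone~\cite{MV} later gave a
geometric proof, which was carried over in~\cite{DMV} to a class of Carnot
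groups. G.~De Philippis and F.~Rindler~\cite{DPR} deduced Alberti's result from a
structure theorem for measures solving a linear PDE. Both theorems have now been
extended to every Carnot group $\GG\equiv\RR^d$ by De Philippis, Gervani,
Massaccesi and Vittone~\cite{DGMV}. Their results are the following; the notation
is explained in Sections~\ref{sec_prelim} and~\ref{sec_rank}.

\begin{theorem}[Rank-one Theorem in Carnot groups]\label{thm_rank}
If $\Omega\subseteq\GG$ is open and $u\in BV_{H,\mathrm{loc}}(\Omega;\RR^h)$,
then the matrix $\frac{dD_Hu}{d|D_Hu|}(x)$ has rank one at $|D_H^su|$-almost
every $x\in\Omega$.
\end{theorem}

\begin{theorem}\label{thm_main}
Let $\A$ be a left-invariant differential operator of order $k$ on $\GG$, with
hypoelliptic wave cone $\Lambda^H_\A$. If an $\RR^m$-valued Radon measure $\mu$
on an open set $\Omega\subseteq\GG$ satisfies $\A\mu=0$, then
\[
\frac{d\mu}{d|\mu|}(x)\in\Lambda^H_\A
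\qquad\text{for $|\mu^s|$-a.e. }x\in\Omega .
\]
\end{theorem}

The purpose of this paper is to prove these statements by simpler means. The
proof of Theorem~\ref{thm_main} in~\cite{DGMV} shows that a blow-up sequence
converges in total variation. This calls for a substitute for the Besicovitch
differentiation theorem, the existence of tangent measures, an $L^1$ compactness
lemma, global fundamental solutions, Bessel potentials and the
pseudo-differential calculus on graded groups. For Theorem~\ref{thm_rank} one
needs in addition the Helffer--Nourrigat characterization of hypoellipticity by
unitary representations. We use none of these. Besides basic measure theory and
functional analysis, we quote two textbook results: the Cotlar--Stein lemma and
the Calder\'on--Zygmund weak $(1,1)$ theorem.

The idea is as follows. If $\lambda\notin\Lambda^H_\A$, then there are test
functions $\phi,\psi$ with
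\begin{equation}\label{eq_intro}
\int\phi=1,\qquad \phi-\phi_{1/2}=\lambda\cdot(\A^k)^*\psi ,
\end{equation}
where $\phi_r$ is the mollifier $\phi$ at scale $r$. Suppose that, near a compact
Lebesgue-null set $F$, we have $\mu=\lambda\nu-\sigma$, where $\nu\ge0$ lives on
$F$ and $\sigma$ has small mass. By~\eqref{eq_intro} and the PDE, the
mollifications of $\nu$ at scales $r$ and $2^{-N}r$ differ by a truncated
singular integral of $\sigma$, up to lower order terms. The first mollification
is large on some ball of radius comparable to $r$. The second is \emph{zero} at
each point outside $F$, once $N$ is large. Hence a singular integral of a small
measure is large on most of a ball, against the weak $(1,1)$ inequality. Since we
only look at points outside $F$, we never have to prove that anything converges
in $L^1$.

The splitting of $\mu$, and the use of a weak $(1,1)$ bound on the error, come
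from~\cite{DPR}. They were used in Carnot groups, for the horizontal divergence,
in~\cite{DMMPR}. The earlier argument closest to ours is that of D.~Bate and
J.~Weigt~\cite[\S2.2]{BW} for the Euclidean divergence. They make the proof
of~\cite{DPR} quantitative, using Fourier multipliers, Bessel potentials and an
interpolation inequality, and bound the volume of the support of $\nu$ from
below. Two other recent approaches in $\RR^d$ are that of A.~Arroyo-Rabasa and
A.~Aussedat~\cite{AA}, by blow-up and quasiconvexity for constant-rank operators,
and the heat flow method of L.~Gennaioli and F.~Rindler~\cite{GR} for first-order
operators. A martingale analogue of the theorem is proved in~\cite{ASW}. The
classical ideas behind the individual steps are credited where they occur.
\medskip

{\bf Plan of the paper.}
Section~\ref{sec_prelim} fixes the notation. In Section~\ref{sec_tools} we
prove~\eqref{eq_intro} and the weak-type estimate, and in Section~\ref{sec_main}
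we deduce Theorem~\ref{thm_main}. Section~\ref{sec_rank} is needed only for
Theorem~\ref{thm_rank}.

\section{Preliminaries in Carnot groups}\label{sec_prelim}

\subsection{Carnot groups}
Let $\GG$ be a Carnot group of step $s$, with Lie algebra
$\g=\g_1\oplus\dots\oplus\g_s$, dilations $\delta_r$ and homogeneous dimension
$Q$; see~\cite[Chapter~1]{FS}. We fix a basis $X_1,\dots,X_\rho$ of $\g_1$,
regarded as left-invariant vector fields. In exponential coordinates
$\GG\equiv\RR^d$, the measure $dx=\Leb$ is invariant under inversion and under
left and right translations, and the formal adjoint of $X_i$ is $-X_i$. The
singular part of a measure $\mu$ with respect to $\Leb$ is denoted by $\mu^s$.

Open balls $B(x,r)$ and distances refer to the Carnot--Carath\'eodory metric,
multiplied by a constant so that $\Leb(B(x,r))=r^Q$. We write $B_r=B(0,r)$, and
$\|x\|$ for the distance from $x$ to the identity $0$.

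Let $\D=C_c^\infty$ and $f_r:=r^{-Q}f\circ\delta_{1/r}$. This rescaling extends
to distributions and fixes the Dirac mass $\delta_0$. Every $f\in\D(\GG)$
satisfies
\begin{equation}\label{eq_transl}
\int|f_r(zx)-f_r(x)|\,dx+\int|f_r(xz)-f_r(x)|\,dx\le C(f)\,\frac{\|z\|}{r}.
\end{equation}
Indeed, by scaling we may take $r=1$. The bound is then trivial for
$\|z\|\ge1$. For $\|z\|\le1$ it holds because the group law is smooth and the
Euclidean norm of $z$ is at most $C\|z\|$.

Convolution is given by $f*g(x)=\int f(y)g(y^{-1}x)\,dy$, and
$\check f(x):=f(x^{-1})$. For a test function $f$ and a measure (or function)
$\omega$, both scalar or both $\RR^m$-valued, we set
\[
f\star\omega(x):=\int f(x^{-1}y)\cdot d\omega(y).
\]
In the scalar case $f\star\omega=\omega*\check f$. Note that
$\|f_r\star\omega\|_{L^1}\le\|f\|_{L^1}|\omega|(\GG)$. If $f\in\D(B_1)$, then
$f_r\star\omega(x)$ depends only on $\omega\res B(x,r)$.

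\subsection{Left-invariant operators}
As in~\cite{DGMV}, a left-invariant operator of order $k$ is one of the form
\[
\A=\sum_{l=0}^k\A^l,\qquad \A^l=\sum_{|\alpha|=l}A_\alpha X^\alpha,\qquad
A_\alpha\in\RR^{n\times m},
\]
where $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_l}$ for a word $\alpha$ of length
$|\alpha|=l$. The operator $P=\A^l$ is \emph{homogeneous of order $l$}, meaning
that $P(f_r)=r^{-l}(Pf)_r$, and so is its formal adjoint $P^*$. For
$\lambda\in\RR^m$ and scalar $\varphi$ we put
\[
\B_\lambda\varphi:=\A^k(\lambda\varphi),\qquad\text{so that}\qquad
\B_\lambda^*\psi=\lambda\cdot(\A^k)^*\psi .
\]
An operator $L$ is \emph{hypoelliptic} if a distribution $v$ is smooth on every
open set on which $Lv$ is smooth.

\begin{definition}[\cite{DGMV}]
The \emph{hypoelliptic wave cone} of $\A$ is
\[
\Lambda^H_\A:=\{\lambda\in\RR^m:\ \B_\lambda^*\B_\lambda
\text{ is not hypoelliptic}\}.
\]
\end{definition}

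If $k=0$, then $\A\mu=0$ gives $\B_\lambda=0$ for
$\lambda=\frac{d\mu}{d|\mu|}(x)$ at $|\mu|$-a.e.\ $x$, and
Theorem~\ref{thm_main} is trivial. From now on $k\ge1$.

\section{Hypoellipticity and singular integrals}\label{sec_tools}

\subsection{A two-scale identity}
In this subsection $\B$ is a left-invariant operator, homogeneous of order
$k\ge1$, from scalar functions to $\RR^n$-valued ones.

\begin{definition}
We say that $\B$ \emph{admits a two-scale identity} if there are $\tau\in(0,1)$,
$\phi\in\D(\GG)$ and $\psi\in\D(\GG;\RR^n)$ such that
\begin{equation}\label{eq_two}
\int\phi\,dx=1\qquad\text{and}\qquad\phi-\phi_\tau=\B^*\psi .
\end{equation}
\end{definition}

The function $\phi$ may change sign. Replacing $(\phi,\psi)$ by
$(\phi_r,r^k\psi_r)$ with $r$ small, we can always arrange that both are
supported in $B_1$.

\begin{lemma}\label{lem_two}
If $L:=\B^*\B$ is hypoelliptic, then $\B$ admits a two-scale identity.
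\end{lemma}

The first half of the proof is the classical argument for local solvability,
see~\cite[Chapter~52]{Treves}. The comparison of a truncated local fundamental
solution with its dilates is borrowed from Folland~\cite[\S2]{Folland}.

\begin{proof}
The continuous functions $v$ on $\GG$ that are supported in $\overline{B_1}$ and
satisfy $Lv\in C^\infty(\GG)$ form a Fr\'echet space under the norms
$\|v\|_{C^0}+\|Lv\|_{C^q}$, $q\in\mathbb N$. (The $C^q$ norms and the gradient
below are Euclidean.) All these functions are smooth, so the closed graph theorem
gives $C$ and $q$ such that
\[
\|\nabla v\|_{C^0}\le C\big(\|v\|_{C^0}+\|Lv\|_{C^q}\big)
\qquad\text{for all }v\in\D(B_1).
\]
Let $U\subseteq B_1$ be an open neighbourhood of $0$ of Euclidean diameter at
most $1/(2C)$. For $v\in\D(U)$ we have
$\|v\|_{C^0}\le\frac1{2C}\|\nabla v\|_{C^0}$, and therefore
$|v(0)|\le\|v\|_{C^0}\le\|Lv\|_{C^q}$. By the Hahn--Banach theorem, the
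functional $Lv\mapsto v(0)$ extends to a distribution $E_0$ on $U$. As $L^*=L$,
we have $LE_0=\delta_0$; in particular $E_0$ is smooth on $U\setminus\{0\}$.

Let $E:=\eta E_0$, where $\eta\in\D(U)$ equals $1$ near $0$. Then
$\phi:=\delta_0-LE$ belongs to $\D(\GG)$, and
$\int\phi=1-\langle E,L1\rangle=1$. Since $L$ is homogeneous of order $2k$, the
compactly supported distribution $w:=2^{-2k}E_{1/2}-E$ satisfies
\[
Lw=(\delta_0-\phi_{1/2})-(\delta_0-\phi)=\phi-\phi_{1/2}.
\]
By hypoellipticity $w\in\D(\GG)$, so~\eqref{eq_two} holds with $\tau=1/2$ and
$\psi=\B w$.
\end{proof}

\subsection{A weak-type estimate}
These are the two results that we quote.
\begin{itemize}
\item[(CS)] \emph{Cotlar--Stein lemma} \cite[Chapter~VII, \S2]{Stein}. If
finitely many bounded operators $T_j$ on a Hilbert space satisfy
$\|T_i^*T_j\|+\|T_iT_j^*\|\le A\tau^{|i-j|}$ with $\tau\in(0,1)$, then
$\|\sum_jT_j\|\le C(A,\tau)$.
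\item[(CZ)] \emph{Calder\'on--Zygmund theorem} \cite[Chapitre~III, \S2]{CW},
\cite[Chapter~I, \S5]{Stein}. Let $H\in\D(\GG)$. Suppose that $f\mapsto f*H$ has
norm at most $A$ on $L^2(\GG)$, and that
\[
\int_{\|x\|\ge2\|z\|}|H(z^{-1}x)-H(x)|\,dx\le A\qquad\text{for all }z\in\GG .
\]
Then $\Leb(\{|f*H|>t\})\le C(A,\GG)\|f\|_{L^1}/t$ for all $f\in L^1\cap L^2$ and
$t>0$.
\end{itemize}
The next lemma is a standard consequence of them; the $L^2$ argument goes back to
Knapp and Stein~\cite{KS}.

\begin{lemma}\label{lem_weak}
Let $\tau\in(0,1)$ and let $\theta\in\D(B_1;\RR^m)$ have integral zero. For $r>0$
and $N\ge1$ put $K:=\sum_{j=0}^{N-1}\theta_{\tau^jr}$. Then every finite
$\RR^m$-valued measure $\sigma$ satisfies
\[
\Leb(\{|K\star\sigma|>t\})\le \frac Ct\,|\sigma|(\GG)\qquad\text{for all }t>0,
\]
where $C$ depends only on $\GG$, $\theta$ and $\tau$.
\end{lemma}

\begin{proof}
Working with components, we may assume $m=1$. Let $r_j:=\tau^jr$ and
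$T_jf:=f*\check\theta_{r_j}$, so that $T_j^*f=f*\theta_{r_j}$. If
$f,g\in\{\theta,\check\theta\}$ and $i\le j$, then $\int f=0$ gives
\begin{align*}
f_{r_j}*g_{r_i}(x)&=\int f_{r_j}(z)\,[g_{r_i}(z^{-1}x)-g_{r_i}(x)]\,dz,\\
g_{r_i}*f_{r_j}(x)&=\int f_{r_j}(z)\,[g_{r_i}(xz^{-1})-g_{r_i}(x)]\,dz .
\end{align*}
By~\eqref{eq_transl}, both functions have $L^1$ norm at most $C\tau^{j-i}$.
Young's inequality and (CS) now bound $\sum_jT_j$, which is convolution with
$H:=\check K$, on $L^2$. In the integral in (CZ), the terms of $H$ with
$r_j\le\|z\|$ vanish. By~\eqref{eq_transl}, the others contribute at most
$C\sum_{r_j>\|z\|}\|z\|/r_j\le C/(1-\tau)$. So (CZ) applies, with $A$ independent
of $r$ and $N$.

We use it with $f=\sigma*\eta_\eps$, where $0\le\eta\in\D(\GG)$ and $\int\eta=1$.
Then $\|f\|_{L^1}\le|\sigma|(\GG)$, and $f*H\to\sigma*H=K\star\sigma$ uniformly
as $\eps\to0$. Fatou's lemma concludes the proof.
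\end{proof}

\section{Structure of \texorpdfstring{$\A$}{A}-free measures}\label{sec_main}

Theorem~\ref{thm_main} follows at once from Lemma~\ref{lem_two} and the next
statement.

\begin{proposition}\label{prop_main}
Suppose that $\B_\lambda$ admits a two-scale identity. Then there is $\eps>0$
such that every Radon measure $\mu$ with $\A\mu=0$ in $\Omega$ satisfies
\[
|\mu^s|\Big(\Big\{x\in\Omega:\
\Big|\frac{d\mu}{d|\mu|}(x)-\lambda\Big|<\eps\Big\}\Big)=0 .
\]
\end{proposition}

\begin{proof}
Take $\tau,\phi,\psi$ as in~\eqref{eq_two}, with supports in $B_1$. Put
$\theta^l:=(\A^l)^*\psi$ and $\theta:=\theta^k$. Then
\begin{equation}\label{eq_theta}
\lambda\cdot\theta=\phi-\phi_\tau,\qquad\int\theta\,dx=0,
\end{equation}
the latter because $k\ge1$. Let $c:=2^{-Q-3}$ and, by uniform continuity, fix
$a\in(0,1)$ such that
\begin{equation}\label{eq_a}
|\phi(zy)-\phi(y)|\le c\qquad\text{for all }z\in B_a,\ y\in\GG .
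\end{equation}
Below, $C$ denotes constants that depend only on $\GG,\A,\tau,\psi$. We assume
that the conclusion fails for some $\eps\in(0,1)$ and some $\mu$, and we prove
that $a^Q\le C\eps$. This is enough.
\medskip

\emph{Step 1: A compact null set.}
By the regularity of $|\mu|$, there are a compact set $F$ and an open set $U$
with $F\subset U\Subset\Omega$ such that $|\frac{d\mu}{d|\mu|}-\lambda|<\eps$ on
$F$ and
\[
\Leb(F)=0,\qquad|\mu|(F)>0,\qquad|\mu|(U\setminus F)\le\eps|\mu|(F).
\]
Define
\[
\nu:=|\mu|\res F,\qquad\sigma:=\lambda\nu-\mu\res U,\qquad
\omega:=\nu+\eps^{-1}|\sigma| .
\]
Since $|\sigma|=|\lambda-\frac{d\mu}{d|\mu|}|\,\nu+|\mu|\res(U\setminus F)$, we
have
\begin{equation}\label{eq_omega}
\omega(\GG)\le3\nu(\GG),\qquad\nu\le|\mu|\res U\le\omega,\qquad
|\sigma|\le\eps\omega .
\end{equation}

\emph{Step 2: Choice of a ball.}
Fix $r\in(0,1)$ with $3r<\dist(F,\GG\setminus U)$. By Fubini's
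theorem\footnote{Averaging over centres is also the usual way to find doubling
balls; see~\cite[\S2]{Preiss} and~\cite[Appendix~B]{DGMV}.}
\[
\int\phi_r\star\nu\,dx=\nu(\GG)>\frac{\omega(\GG)}4
=\int2c\,r^{-Q}\omega(B(x,2r))\,dx .
\]
Hence there is a point $x_0$ such that
\[
\phi_r\star\nu(x_0)>2t,\qquad\text{where }\ t:=c\,r^{-Q}M,\quad
M:=\omega(B(x_0,2r)).
\]
In particular $\nu(B(x_0,r))>0$, so that $M>0$ and $B(x_0,2r)\subseteq U$. For
$x\in D:=B(x_0,ar)$, inequality~\eqref{eq_a} with
$z=\delta_{1/r}(x^{-1}x_0)$ gives
\[
|\phi_r\star\nu(x)-\phi_r\star\nu(x_0)|\le c\,r^{-Q}\nu(B(x_0,2r))\le t .
\]
Therefore
\begin{equation}\label{eq_large}
\phi_r\star\nu>t\qquad\text{on }D .
\end{equation}

\emph{Step 3: Summing over scales.}
Let $r_j:=\tau^jr$ and $x\in D$, so that $B(x,r_j)\subseteq B(x_0,2r)$. Testing
$\A\mu=0$ with $y\mapsto r_j^k\psi_{r_j}(x^{-1}y)$, and using left invariance and
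homogeneity, we get
\[
\theta_{r_j}\star\mu(x)=-\sum_{l<k}r_j^{k-l}\,\theta^l_{r_j}\star\mu(x).
\]
By~\eqref{eq_omega} it follows that
\begin{equation}\label{eq_lower}
\|\theta_{r_j}\star\mu\|_{L^1(D)}\le Cr_jM .
\end{equation}
Let $\sigma':=\sigma\res B(x_0,2r)$; its mass is at most $\eps M$. Since
$\lambda\nu=\sigma'+\mu$ on $B(x_0,2r)$, identity~\eqref{eq_theta} yields
\[
\phi_{r_j}\star\nu-\phi_{r_{j+1}}\star\nu
=\theta_{r_j}\star\sigma'+\theta_{r_j}\star\mu\qquad\text{on }D .
\]
Summing over $0\le j<N$,
\begin{equation}\label{eq_telescope}
\phi_r\star\nu-\phi_{r_N}\star\nu
=\Big(\sum_{j<N}\theta_{r_j}\Big)\star\sigma'+\sum_{j<N}\theta_{r_j}\star\mu
\qquad\text{on }D .
\end{equation}
On $D_N:=\{x\in D:\dist(x,F)\ge r_N\}$ we have $\phi_{r_N}\star\nu=0$.
By~\eqref{eq_large}, at each point of $D_N$ one of the two terms on the right
of~\eqref{eq_telescope} exceeds $t/2$. We apply Lemma~\ref{lem_weak} to the first
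term, and~\eqref{eq_lower} with Chebyshev's inequality to the second. This gives
\[
\Leb(D_N)\le\frac Ct\,(\eps M+rM)\le C(\eps+r)\,r^Q .
\]
Since $F$ is closed, the sets $D_N$ increase to $D\setminus F$, which has measure
$a^Qr^Q$. Thus $a^Q\le C(\eps+r)$. As $r$ can be taken arbitrarily small,
$a^Q\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_two} and Proposition~\ref{prop_main}, each
$\lambda\notin\Lambda^H_\A$ is the centre of an open ball in $\RR^m$ whose
preimage under $\frac{d\mu}{d|\mu|}$ is $|\mu^s|$-null. Countably many of these
balls cover $\RR^m\setminus\Lambda^H_\A$.
\end{proof}

\begin{remark}
Smooth coefficients $A_\alpha(x)$ and a measure on the right-hand side reduce to
the case just treated. By the Leibniz rule, such an equation can be written as
$\sum_{|\alpha|\le k}X^\alpha w_\alpha=0$, where the $w_\alpha$ are measures and
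$w_\alpha=A_\alpha\mu$ for $|\alpha|=k$. This is a left-invariant constraint on
$\tilde\mu:=(\mu,(w_\alpha)_\alpha)$. At $|\mu^s|$-a.e.\ $x$, the components of
$\frac{d\tilde\mu}{d|\tilde\mu|}(x)$ with $|\alpha|=k$ equal
$A_\alpha(x)\frac{d\mu}{d|\mu|}(x)$, up to a common positive factor. So
Theorem~\ref{thm_main} for $\tilde\mu$ places $\frac{d\mu}{d|\mu|}(x)$ in the
hypoelliptic wave cone of the operator with coefficients frozen at $x$.
\end{remark}

\section{Proof of the Rank-one Theorem}\label{sec_rank}

The space $BV_{H,\mathrm{loc}}(\Omega;\RR^h)$ consists of the locally integrable
maps $u$ for which $D_Hu=(X_1u,\dots,X_\rho u)$ is a Radon measure; $D_H^su$ is
its singular part. We regard a matrix $w\in\RR^{h\times\rho}$ as a linear map
$V\mapsto w[V]$ from $\g_1$ to $\RR^h$, so that $D_Hu[V]=Vu$.

\subsection{Constraints for horizontal gradients}
As in~\cite[\S5.1]{DGMV}, the constraints come from the vanishing of brackets of
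length $s+1$. We keep only $\rho$ of them, chosen in terms of $\lambda$.

\begin{lemma}\label{lem_constraint}
Let $\lambda\in\RR^{h\times\rho}$ have rank at least $2$. There is a
left-invariant operator $\A$, homogeneous of order $s$, such that $\A(D_Hu)=0$
for every $u$ and $\B_\lambda=(X_1^s,\dots,X_\rho^s)$.
\end{lemma}

\begin{proof}
For each $i$, the range of $\lambda$ is not contained in $\RR\,\lambda[X_i]$. So
there are $\xi_i\in\RR^h$ and $W_i\in\g_1$ with $\xi_i\cdot\lambda[X_i]=0$ and
$\xi_i\cdot\lambda[W_i]=1$. For $i=1,\dots,\rho$ set
\[
(\A w)_i:=X_i^s\big(\xi_i\cdot w[W_i]\big)
+\sum_{l=1}^s(-1)^l\binom sl X_i^{s-l}W_iX_i^{l-1}\big(\xi_i\cdot w[X_i]\big).
\]
Then $(\A(\lambda\varphi))_i=X_i^s\varphi$. Moreover
\[
(\A D_Hu)_i=\sum_{l=0}^s(-1)^l\binom sl X_i^{s-l}W_iX_i^l(\xi_i\cdot u)
=\big((\ad X_i)^sW_i\big)(\xi_i\cdot u)=0,
\]
because $\g$ has step $s$.
\end{proof}

\subsection{The two-scale identity for the constraints}
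At this point one could use the Helffer--Nourrigat theorem to see that
$\sum_iX_i^{2s}$ is hypoelliptic. Averaging along flows gives what we need
directly. (For the kernel of $(X_1^s,\dots,X_\rho^s)$, see~\cite{ALD}.)

\begin{lemma}\label{lem_powers}
The operator $\B=(X_1^s,\dots,X_\rho^s)$ admits a two-scale identity.
\end{lemma}

\begin{proof}
For $f,g\in\D(\GG)$ write $f\sim g$ if $f-g\in\sum_iX_i^s\D(\GG)$. We must find
$\tau$ and $\phi$ with $\int\phi=1$ and $\phi\sim\phi_\tau$.
\medskip

\emph{Step 1: Averaging along one flow.}
Monomials are linearly independent on any open interval $I$. Hence there is
$\chi\in\D(I)$ with $\int\chi=1$ and $\int t^l\chi(t)\,dt=0$ for $0<l<s$. Since
$X_i$ commutes with its own flow, Taylor's formula gives, for $f\in\D(\GG)$,
\begin{equation}\label{eq_flow}
\int f(x\exp(tX_i))\,\chi(t)\,dt=f(x)+X_i^sg(x),
\end{equation}
where $g\in\D(\GG)$ is defined by
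\[
g(x):=\int\chi(t)\int_0^t\frac{(t-t')^{s-1}}{(s-1)!}\,
f(x\exp(t'X_i))\,dt'\,dt .
\]

\emph{Step 2: Averaging along $d$ flows.}
There are indices $i_1,\dots,i_d$ such that
\[
\Phi(t_1,\dots,t_d):=\exp(t_1X_{i_1})\cdots\exp(t_dX_{i_d})
\]
has rank $d$ at some point. This is the standard step in the proof of Chow's
theorem~\cite{Krener}, which we recall. If a product of $l<d$ factors has rank
$l$ at some point, then near that point it parametrizes an $l$-dimensional
submanifold. The fields $X_i$ generate $\g$, so one of them is somewhere not
tangent to this submanifold. Appending its flow gives a product of $l+1$ factors
that has rank $l+1$ at some point.

Thus $\Phi$ maps an open box $I_1\times\dots\times I_d$ diffeomorphically onto an
open set. Choose $\chi_j\in\D(I_j)$ as in Step~1. The image under $\Phi$ of the
measure $\prod_j\chi_j(t_j)\,dt_j$ has a density $\kappa\in\D(\GG)$ with
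$\int\kappa=1$. Since $\kappa\star f(x)=\int f(xy)\kappa(y)\,dy$,
applying~\eqref{eq_flow} $d$ times gives
\begin{equation}\label{eq_kappa}
\kappa\star f\sim f\qquad\text{for all }f\in\D(\GG).
\end{equation}

\emph{Step 3: A fixed point.}
We solve $\phi=\kappa\star\phi_\tau$, a refinement equation of the kind familiar
from wavelet theory. Let $\kappa$ be supported in $B_R$, and let $Y$ be the
closed subset of $L^1(B_{2R})$ formed by the functions of integral $1$. For
$\tau\le1/2$ and $\phi\in Y$, the function
\[
S\phi(x):=\kappa\star\phi_\tau(x)=\int\kappa(x^{-1}\delta_\tau z)\,\phi(z)\,dz
\]
belongs to $Y\cap\D(\GG)$. If $\phi,\phi'\in Y$, then $\phi-\phi'$ has integral
zero, so
\[
S\phi(x)-S\phi'(x)
=\int\big[\kappa(x^{-1}\delta_\tau z)-\kappa(x^{-1})\big](\phi-\phi')(z)\,dz .
\]
By~\eqref{eq_transl},
$\|S\phi-S\phi'\|_{L^1}\le2C(\kappa)R\tau\,\|\phi-\phi'\|_{L^1}$. For small
$\tau$ the map $S$ is therefore a contraction of $Y$. Its fixed point $\phi$ is a
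test function of integral $1$, and $\phi=\kappa\star\phi_\tau\sim\phi_\tau$
by~\eqref{eq_kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rank}]
Let $\lambda$ have rank at least $2$. By Lemmas~\ref{lem_constraint}
and~\ref{lem_powers}, Proposition~\ref{prop_main} applies to $\lambda$ and
$\mu=D_Hu$. So $\lambda$ is the centre of an open ball whose preimage under
$\frac{dD_Hu}{d|D_Hu|}$ is $|D_H^su|$-null. Countably many such balls cover the
matrices of rank at least $2$. Hence, $|D_H^su|$-almost everywhere, the matrix
$\frac{dD_Hu}{d|D_Hu|}$ has rank at most one. It has unit norm, so its rank is
exactly one.
\end{proof}

\end{document}
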